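\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\mC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\avg}{avg}

\title{Exact Multiple Epidemic Change-Point Estimation\\ with an Unknown Normal State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study penalized estimation of multiple epidemic change-points when the parameter shared by the normal segments is unknown. The aPELT algorithm of Zhao and Yau is exact if this parameter is given. Otherwise it relies on a local search over a profile cost that is only known to have finitely many pieces. We show that the profile of a sequence of length $n$ has $n^{O(\log n)}$ pieces. For one-parameter exponential families, we give a branch-and-bound algorithm that returns the global optimum after $n^{O(\log n)}$ passes of the aPELT recursion. Both bounds are optimal up to the constant in the exponent. For Gaussian mean change with the BIC penalty, the profile can have $n^{\Omega(\log n)}$ global minimizers, and under the Exponential Time Hypothesis no exact algorithm runs in time $n^{o(\log n)}$. Noise removes this difficulty. For data from the Gaussian epidemic model with $m$ change-points, the expected number of passes is at most of order $(m+1)^{3/2}$ up to logarithmic factors, without any lower bound on the sizes or spacings of the changes.
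\end{abstract}

\noindent{\it Keywords:} Branch and bound, Change-point, Computational complexity, Epidemic alternative, Profile likelihood

\section{Introduction}
Many sequences repeatedly leave a baseline and return to it. Examples are DNA copy number profiles \citep{Olshen2004} and monitoring data with collective anomalies \citep{Fisch2022}. The case of one excursion goes back to \cite{Levin1985}. For an unknown number of excursions, \cite{Zhao2021} propose to minimize a penalized likelihood over segmentations that alternate between a normal state, with a common parameter $\theta^o$, and epidemic states with free parameters.

If $\theta^o$ is given, the criterion is additive over segments. The alternating pruned dynamic program aPELT, justified by Theorem 1 of \cite{Zhao2021}, then minimizes it exactly in $O(n^2)$ time. Much work has gone into speeding up one run of such an additive recursion; see \cite{Jackson2005}, \cite{Killick2012}, \cite{Maidstone2017}, \cite{Runge2025} and \cite{Romano2026}.

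If $\theta^o$ is unknown, it couples all normal segments and much less is known. Theorem 2 of \cite{Zhao2021} shows, under two assumptions, that the profile cost of $\theta^o$ is piecewise differentiable with a finite number $N(n)$ of pieces. This supports gradient descent from a good starting point, but it neither bounds $N(n)$ nor guarantees a global optimum. \cite{Fisch2022} plug in a robust estimate of the baseline, and \cite{Juodakis2023} update an estimate during the recursion. These methods have statistical guarantees, but they do not solve the joint minimization. To our knowledge, the complexity of that problem has been open.

This paper determines it. The results are of three kinds. First, we remove the hypothesis that $\theta^o$ is given. The profile has $n^{O(\log n)}$ pieces (Theorem~\ref{thm:pieces}), and a simple algorithm finds a global minimizer in $n^{O(\log n)}$ passes of aPELT (Theorem~\ref{thm:exact}). Second, one would naturally hope for a polynomial bound, and we show that this hope fails already for Gaussian mean change (Theorem~\ref{thm:lower}). The worst-case order of $N(n)$ is $n^{\Theta(\log n)}$, and under the Exponential Time Hypothesis (ETH) so is that of the running time. Third, under Gaussian noise the same algorithm takes expected polynomial time for every mean vector of polynomially bounded range (Theorem~\ref{thm:noise}). With a bounded number of epidemic changes, not knowing $\theta^o$ costs only a polylogarithmic factor.

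A related literature concerns parametric shortest paths. The doubling argument behind Theorem~\ref{thm:pieces} is due to \cite{Gusfield1980}. It is used for nonconvex path objectives by \cite{Nikolova2006} and extended by \cite{Gajjar2019}, and we claim no novelty for it as a statement about graphs. Graphs with $n^{\Omega(\log n)}$ pieces are constructed by \cite{Carstensen1983}, \cite{Mulmuley2001} and \cite{Gajjar2019}, and our auxiliary Lemma~\ref{lem:path} adapts their mirrored recursion. Those constructions choose the edge weights freely, whereas here all segment costs are determined by $n$ observations. The main step of our lower bound is to overcome this rigidity. Branching on secant relaxations is the method of \cite{Falk1969}; see also \cite{Shectman1998}. Smoothed bounds for low-rank quasi-concave minimization appear in \cite{Kelner2007}. Our probabilistic analysis is different. It combines the contact-set idea behind the Alexandrov--Bakelman--Pucci estimate \citep{Caffarelli1995} with model selection bounds in the style of \cite{Yao1988} and \cite{Birge2001}.

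Section 2 fixes notation and recalls aPELT. Section 3 bounds the number of pieces and presents the algorithm. Section 4 treats the worst case and the noisy case for mean change, and Section 5 lists what remains open. All proofs are in the supplementary material at the end of the paper.

\section{Background and Existing Solutions}
\subsection{Basic setting}
We observe $y_1,\ldots,y_n$, with $n\ge2$. A \emph{segmentation} $\tau$ is a partition of $\{1,\ldots,n\}$ into consecutive segments, labeled alternately normal and epidemic. Either label may come first. A normal segment $I$ costs $\mC^o(I;\theta^o)$ and an epidemic segment costs $\mC^1(I)$, all parameters other than $\theta^o\in\Theta$ having been minimized out. Some segments, such as very short ones, may be declared inadmissible. The costs of admissible segments are finite and can be evaluated in constant time. The penalty $\pen(\tau)$ charges $P^o$ for each normal segment and $P^1$ for each epidemic segment. Define
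\[
\mC(\tau;\theta^o)=\sum_{I\text{ normal}}\mC^o(I;\theta^o)+\sum_{I\text{ epidemic}}\mC^1(I)+\pen(\tau),\qquad J(\tau)=\inf_{\theta^o\in\Theta}\mC(\tau;\theta^o).
\]
The \emph{profile} is $F^*(n;\theta^o)=\min_\tau\mC(\tau;\theta^o)$. The estimator of \cite{Zhao2021} is a segmentation that attains
\begin{equation}\label{eq:problem}
F^*(n)=\inf_{\theta^o}F^*(n;\theta^o)=\min_\tau J(\tau).
\end{equation}

\subsection{aPELT and the profile search}
Fix $\theta^o$, and let $F_o(t)$ and $F_1(t)$ be the optimal costs of $y_{1:t}$ with a normal and an epidemic last segment. Starting from $F_o(0)=F_1(0)=0$,
\begin{equation}\label{eq:rec}
F_o(t)=\min_{s<t}\{F_1(s)+\mC^o((s,t];\theta^o)+P^o\},\qquad F_1(t)=\min_{s<t}\{F_o(s)+\mC^1((s,t])+P^1\}.
\end{equation}
We call one solution of \eqref{eq:rec}, with any choice of segment costs, a \emph{pass}. It takes $O(n^2)$ operations. Theorem 1 of \cite{Zhao2021} allows candidates $s$ to be pruned during a pass, provided that splitting a segment never raises its cost by more than a constant. For unknown $\theta^o$, their procedure aPELT\_profile runs gradient descent on $F^*(n;\cdot)$, with one pass per function value.

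\section{Global Optimization over the Normal State}
\subsection{The number of pieces of the profile}
Our first result gives a quantitative version of Theorem 2 of \cite{Zhao2021}. It needs neither differentiability nor uniqueness of minimizers.

\begin{assumption}[Sign changes]\label{as:sign}
$\Theta$ is an interval. For any two segmentations of the same stretch of data, $\Theta$ splits into at most $D$ intervals, possibly single points, on each of which the difference of their costs has a constant sign ($+$, $-$ or $0$).
\end{assumption}

\begin{theorem}\label{thm:pieces}
(i) Under Assumption~\ref{as:sign}, $\Theta$ splits into $(Dn)^{O(\log n)}$ intervals, on each of which a single segmentation attains $F^*(n;\theta^o)$.

(ii) Suppose instead that every $\mC^o(I;\theta^o)$ is affine in $\theta^o\in\R^d$. Then some set of $n^{O(d\log n)}$ segmentations contains an optimal one for every $\theta^o$.
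\end{theorem}

Part (ii) applies to any $p$-parameter exponential family with $d=p+1$, by treating the log-partition function as an extra coordinate. The proof is constructive. It reduces \eqref{eq:problem} to a quasi-polynomial number of sign computations and minimizations of $\mC(\tau;\cdot)$. The next subsection avoids this enumeration.

\subsection{Secant aPELT}
\begin{assumption}[Linear normal cost]\label{as:lin}
For a real parameter $\theta$, the normal cost has the form $\mC^o(I;\theta)=H(I)+|I|A(\theta)-\theta T(I)$. The convex function $\psi(x)=\sup_{\theta\in\Theta}\{\theta x-A(\theta)\}$ is finite on an interval $[a_0,b_0]$, $a_0<b_0$, that contains $T(I)/|I|$ for every admissible $I$.
\end{assumption}

Let $N_\tau$ be the number of normal points of $\tau$. Let $T_\tau$ be the sum of $T(I)$ over its normal segments, and put $x_\tau=T_\tau/N_\tau$. Collecting the terms free of $\theta$ in $H_\tau$, we have
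\[
J(\tau)=H_\tau-N_\tau\psi(x_\tau),
\]
where the last term is zero if $N_\tau=0$. Only this term fails to be additive over segments. For $a<b$ in $[a_0,b_0]$, let $\psi_{a,b}$ be the affine function that agrees with $\psi$ at $a$ and $b$, and put $J_{a,b}(\tau)=H_\tau-N_\tau\psi_{a,b}(x_\tau)$. This criterion is additive, with normal cost $H(I)-|I|\psi_{a,b}(T(I)/|I|)$, so one pass minimizes it. By convexity of $\psi$,
\begin{equation}\label{eq:secant}
J_{a,b}(\tau)\le J(\tau)\ \text{ if }x_\tau\in[a,b],\qquad J_{a,b}(\tau)\ge J(\tau)\ \text{ if }x_\tau\notin(a,b),
\end{equation}
and $J_{a,b}(\tau)=J(\tau)$ if $N_\tau=0$. The first inequality gives lower bounds, and the second gives an exact stopping rule.

\begin{algorithm}[ht]
\caption{Secant aPELT}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Initialize}: let the pool consist of the interval $[a_0,b_0]$.
\State \textbf{Iterate}:
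\State \quad (i) For each new interval $[a,b]$, run one pass. Store $L(a,b)=\min_\tau J_{a,b}(\tau)$ and a minimizer, breaking ties by the smallest $N_\tau$ and then the smallest $T_\tau$.
\State \quad (ii) Select the interval $[a,b]$ of the pool with the smallest $L(a,b)$. Let $\tau$ be its minimizer.
\State \quad (iii) If $N_\tau=0$ or $x_\tau\notin(a,b)$, stop. Otherwise \emph{split} $[a,b]$: replace it by the two or three intervals obtained by cutting at $x_\tau$ and at $(a+b)/2$.
\State \textbf{Output}: the segmentation $\tau$.
\end{algorithmic}
\end{algorithm}

Throughout, $K$ denotes the number of passes made by Algorithm~\ref{alg}.

\begin{theorem}\label{thm:exact}
Under Assumption~\ref{as:lin}, Algorithm~\ref{alg} stops and returns an exact solution of \eqref{eq:problem}. For all data and penalties, $K\le n^{O(\log n)}$. If $T$ is integer valued, then also $K\le1+3n\{n(b_0-a_0)+1\}$.
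\end{theorem}

\textbf{Remark 1} (pruning): If $H$ and $T$ are sums over observations, then so is the secant cost. The pruning rule of \cite{Zhao2021} therefore applies in every pass. It discards only strictly worse candidates, so it does not affect the tie-breaking.

\textbf{Remark 2} (certificates): No starting value or tolerance is needed. At every iteration, the selected $L(a,b)$ and $J(\tau)$ bracket $F^*(n)$.

\subsection{Examples}
For Gaussian mean change with known variance, scaled to one, the costs are
\begin{equation}\label{eq:gauss}
\mC^o(I;\mu^o)=\sum_{t\in I}(y_t-\mu^o)^2,\qquad \mC^1(I)=\sum_{t\in I}(y_t-\bar y_I)^2,\qquad P^o=\log n,\quad P^1=2\log n.
\end{equation}
Up to a constant, this is the BIC criterion aPELT$_H$ of \cite{Zhao2021}. Here $\psi(x)=x^2$, $x_\tau$ is the mean of the normal points, and $[a_0,b_0]=[\min y_t,\max y_t]$ (constant data are trivial). A secant pass is just aPELT with
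\[
(y_t-\mu^o)^2\quad\text{replaced by}\quad(y_t-a)(y_t-b).
\]

\begin{proposition}\label{prop:ex}
Assumption~\ref{as:lin} holds, and Assumption~\ref{as:sign} holds with $D=5$, for \eqref{eq:gauss}, for the Poisson, binomial and exponential likelihoods, and for Gaussian variance change with a free mean in each segment. For Gaussian mean change with a free variance in each segment, Assumption~\ref{as:sign} holds with $D=O(n)$. In the last two models, constant segments are taken to be inadmissible. If instead the free variances are constrained to be at least one, then $D=O(n^2)$.
\end{proposition}

Thus $N(n)\le n^{O(\log n)}$ in both Gaussian examples of \cite{Zhao2021}. For count data of polynomially bounded size, Theorem~\ref{thm:exact} gives a polynomial number of passes.

\section{Computational Cost for Epidemic Mean Change}
This section concerns the criterion \eqref{eq:gauss}, with all segments admissible.

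\subsection{The worst case}
We use ETH through the following consequence \citep{IPZ2001}: 3-colorability of graphs with $\nu$ vertices cannot be decided in time $2^{o(\nu)}$.

\begin{theorem}\label{thm:lower}
(i) For every large $n$, there are data $y\in[-\frac12,\frac12]^n$ for which $F^*(n;\cdot)$ has $n^{\Omega(\log n)}$ isolated global minimizers. Every partition as in Theorem~\ref{thm:pieces}(i) has at least as many intervals.

(ii) Consider problem \eqref{eq:problem} for data in $[-\frac12,\frac12]^n$ given with $b=O(\log^2n)$ binary digits. Under ETH, it cannot be solved in time $n^{o(\log n)}$, nor in time $2^{o(b)}n^{O(1)}$. It cannot be solved in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

For such data, Theorem~\ref{thm:exact} gives $K\le\min\{n^{O(\log n)},O(2^bn^2)\}$, after multiplying $T$ by $2^b$. Hence neither bound can be improved in the order of its exponent.

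\textbf{Remark 3} (other criteria): The proof uses only $1\le P^o\le P^1\le2P^o$ and $P^o=O(\log n)$. It therefore covers rounded BIC penalties. It also covers the model with free variances at least one and penalties $(2\log n,3\log n)$. Indeed, when the data and $\mu^o$ lie in $[-\frac12,\frac12]$, all fitted variances equal one, and a value of $\mu^o$ outside this interval is never better.

\subsection{Data with Gaussian noise}
The data in Theorem~\ref{thm:lower} contain extremely close ties. We now measure how close the ties of a given data set are. Let $V_\tau$ be the space of vectors that are constant on each epidemic segment of $\tau$ and constant on the union of its normal segments. Let $\Pi_\tau$ be the orthogonal projection onto $V_\tau$, and put $u_\tau=\Pi_\tau y$. Then $J(\tau)=\|y-u_\tau\|^2+\pen(\tau)$. Let $\hat\tau$ minimize $J$, with fit $\hat u$ and $\hat m$ change-points. Define $\Lambda\in[1,\infty]$ as the smallest number such that
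\begin{equation}\label{eq:growth}
J(\tau)-J(\hat\tau)\ge\Lambda^{-2}\|u_\tau-\hat u\|^2\quad\text{for all }\tau .
\end{equation}

\begin{proposition}\label{prop:count}
For all data with range $R=\max y_t-\min y_t>0$,
\[
K\le7+6(\hat m+1)(\Lambda+2)\big\{1+\log_2^+\big(nR\Lambda/\sqrt{\log n}\big)\big\}.
\]
\end{proposition}

Now let $y=\mu+\varepsilon$ with $\varepsilon\sim N(0,I_n)$. The vector $\mu\in\R^n$ is arbitrary, with $m$ change-points and range $R_\mu$. Put
\[
\kappa=\min_{\tau,\ u\in V_\tau}\{\|u-\mu\|^2+\pen(\tau)\},\qquad W=\kappa+(m+1)\log n .
\]

\begin{theorem}\label{thm:noise}
There is an absolute constant $C$ such that $\Prob(\Lambda>x)\le CW/x^2$ for all $x\ge1$, and
\[
\E K\le C\,W^{3/2}\,\frac{\log(n+R_\mu)}{\log n}.
\]
In particular, if $\mu$ follows the epidemic model with $m$ change-points, then
\[
\E K\le C\,(m+1)^{3/2}(\log n)^{1/2}\log(n+R_\mu).
\]
\end{theorem}

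The changes need not be detectable, and the normal state need not occupy most of the sequence. For any $\mu$ we have $W\le nR_\mu^2+(n+1)\log n$, so the expected time is polynomial in $n$ and $R_\mu$ even if the epidemic model is wrong. The output is exact on every realization; only the running time is random.

\section{Discussion}
An unknown normal state changes the worst-case complexity of epidemic change-point estimation from polynomial to quasi-polynomial, assuming ETH. Under Gaussian noise, exact joint optimization nevertheless needs few passes when there are few changes. Any faster exact solver for \eqref{eq:rec} that handles the secant cost and the tie-breaking can be used inside Algorithm~\ref{alg}.

Some questions remain. We do not know whether the power $3/2$ in Theorem~\ref{thm:noise} is optimal, and we have proved that theorem only for \eqref{eq:gauss}. Mean change with free variances is covered by Theorem~\ref{thm:pieces}, but not by Algorithm~\ref{alg}. Finally, our results are theoretical, and we have not compared the algorithm numerically with local search.

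\appendix
\section*{Supplementary Material}
\section{Proofs for Section 3}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
Form an acyclic graph on the vertices $(t,o)$ and $(t,1)$, $0\le t\le n$, a source and a sink. Each admissible $I=(s,t]$ gives an edge $(s,1)\to(t,o)$ of weight $\mC^o(I;\theta^o)+P^o$, and an edge $(s,o)\to(t,1)$ of weight $\mC^1(I)+P^1$. Edges of weight zero join the source to both vertices with $t=0$, and both vertices with $t=n$ to the sink. There are $\nu=2n+4$ vertices. The paths from source to sink are the segmentations, and they have at most $n+2$ edges.

A \emph{cell} is an interval in case (i) and a convex set in case (ii). Given $r$ pairs of paths, each pair with common endpoints, any cell splits into at most $\Delta(r)$ cells on which the $r$ weight differences have constant signs. In case (i), $\Delta(r)=rD$. In case (ii), $\Delta(r)=(2r+1)^d$, which bounds the number of faces of an arrangement of $r$ hyperplanes.

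At stage $j$ we keep a partition of the parameter space into cells. For each cell, and each pair of vertices joined by a path with at most $2^j$ edges, we store one such path that is shortest among them throughout the cell. Empty paths are allowed. One cell suffices for $j=0$. Within a cell of stage $j$, a shortest path with at most $2^{j+1}$ edges between two given vertices is always found among the at most $\nu$ concatenations of two stored paths. Splitting the cell according to the signs of at most $\nu^4$ differences therefore yields stage $j+1$. After $j=\lceil\log_2(n+2)\rceil$ stages there are at most $\Delta(\nu^4)^j$ cells, each with a segmentation that is optimal throughout it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The intervals of the pool always cover $[a_0,b_0]$ and have disjoint interiors. Applying the first inequality of \eqref{eq:secant} to a minimizer of $J$ shows that the selected interval satisfies
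\begin{equation}\label{eq:lb}
J_{a,b}(\tau)=L(a,b)\le F^*(n).
\end{equation}
If the algorithm stops, the second inequality gives $J(\tau)\le J_{a,b}(\tau)\le F^*(n)$. So the output is optimal.

After a split, $x_\tau$ is an endpoint and is never again interior to an interval of the pool. Different splits thus have different values $x_\tau$. Hence the algorithm stops, and $K\le1+3\cdot\#\{\text{splits}\}$. If $T$ is integer valued, there are at most $n(b_0-a_0)+1$ values of $x_\tau$ for each value of $N_\tau$. This gives the last claim.

Each pass minimizes $H_\tau+\alpha N_\tau+\gamma T_\tau$ for some $(\alpha,\gamma)\in\R^2$. The tie-breaking can be done within \eqref{eq:rec}, because $N_\tau$ and $T_\tau$ are additive. It ensures that, for small $\delta>0$, the returned triple $(H_\tau,N_\tau,T_\tau)$ is the only optimal triple at $(\alpha+\delta,\gamma+\delta^2)$. By Theorem~\ref{thm:pieces}(ii) with $d=2$, there are $n^{O(\log n)}$ such triples. This bounds the number of splits.
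\end{proof}

For \eqref{eq:gauss} with rational data and rational penalties, all numbers that occur have polynomial length. Indeed, if $Q$ is a common denominator of the data, distinct values $x_\tau$ differ by at least $(nQ)^{-2}$. Lengths at least halve at each split, so nested splits have depth $O(\log(nQ)+\log^+(b_0-a_0))$. Each level adds $O(\log(nQ))$ bits to the denominators of the endpoints.

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
The first four likelihoods have the form in Assumption~\ref{as:lin} in their natural parameter. The function $\psi$ is finite on the range of the observations. For variance change, take $\theta=-1/\sigma^2$, $A(\theta)=\log(-2\pi/\theta)$ and $T(I)=\sum_I(y_t-\bar y_I)^2>0$. Then $\psi(x)=-1-\log(2\pi x)$. In all these cases $A$ is strictly convex, and a difference of costs is $\alpha A(\theta)+\gamma\theta+\text{const}$. It vanishes identically or at most twice, so $D=5$.

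With free variances, $\mC^o(I;\mu^o)=|I|\{1+\log(2\pi v_I(\mu^o))\}$, where $v_I(\mu^o)=|I|^{-1}\sum_I(y_t-\mu^o)^2$ is a positive quadratic. A difference of costs involves at most $2n$ such terms. Its derivative is rational, with a numerator of degree less than $4n$. So the difference is constant or has at most $4n$ zeros. With variances at least one, the cost becomes $|I|\{\log(2\pi)+v_I(\mu^o)\}$ where $v_I(\mu^o)\le1$. The $O(n)$ switching points cut $\R$ into $O(n)$ intervals. On each of them the same argument applies, with a numerator of degree $O(n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
Throughout this section, $w$ exceeds a large absolute constant, and asymptotic notation refers to $w\to\infty$. A \emph{lattice path} is a vector $z\in\{1,\ldots,w\}^w$ with $z_{i+1}-z_i\in\{0,1\}$ for all $i$. A \emph{weighting} is a pair of functions $c(z)=\sum_ic_i(z_i)$ and $s(z)=\sum_is_i(z_i)$ with $|c_i|,|s_i|\le1$. We first encode a constraint problem in the minimization of $c-s^2$. We then realize an arbitrary weighting by a data sequence.

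\begin{lemma}\label{lem:path}
Let $k\ge2$, $B\ge1$, $w=2B(2^k-1)+1$, and let $S_1,S_2\subset\mathbb Z$. Call $r\in\{-B,\ldots,B\}^k$ feasible if $r_a\in S_1$ for all $a$ and $r_a+r_b\in S_2$ for all $a<b$. There is a rational weighting, computable in time $w^{O(1)}$, with the following properties.

(a) On every lattice path, $c-s^2$ is either $0$ or at least $w^{-8k-4}$.

(b) The values of $s$ on lattice paths with $c=s^2$ are exactly the numbers $\sum_aw^{-4a}r_a$ with $r$ feasible.
\end{lemma}

\begin{proof}
Put $\omega=w^{-4}$. For a lattice path $z$, let $x_l=z_{2Bl+1}-1-Bl$ for $0\le l<2^k$, and let $d_l=x_l-x_{l-1}$. Then $|x_l|\le w$ and $|d_l|\le B$. Write $l\ge1$ as $2^{a-1}(2q+1)$. Call $a\in\{1,\ldots,k\}$ the \emph{type} of $l$, and put $\sigma_l=(-1)^q$ and $e_l=\sigma_ld_l$. Let $\avg_a$ denote the average over the $2^{k-a}$ indices of type $a$, and let $r_a=\avg_ae_l$. Type $a$ is \emph{coherent} if $e_l=r_a$ for all $l$ of type $a$.

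\emph{Products from squares.} Let $l$ have type $b$, let $a<b$ and $g=2^{a-1}$, and define
\[
G_{l,a}=\tfrac12\sigma_l\sigma_{l+g}\,(x_{l+g}^2-x_{l+g-1}^2+x_{l-g}^2-x_{l-g-1}^2).
\]
We claim that $G_{l,a}=e_lr_a$ if the types $1,\ldots,a$ are coherent. For $1\le t\le g$, the indices $l+t$ and $l-t$ have the type of $t$, which is at most $a$. Their signs $\sigma$ are opposite, since their odd parts sum to a multiple of $4$. Hence $d_{l+t}=-d_{l-t}$, and by induction $x_{l+t}=x_{l-t-1}+d_l$ for $0\le t\le g$. The bracket therefore equals $2d_ld_{l+g}$, which proves the claim.

\emph{The quadratic part.} Set
\[
s=\sum_a\omega^ar_a,\qquad \tilde c=\sum_a\omega^{2a}\avg_ad_l^2+2\sum_{a<b}\omega^{a+b}\avg_bG_{l,a}.
\]
Then
\[
\tilde c-s^2=\sum_a\omega^{2a}\avg_a(e_l-r_a)^2+2\sum_{a<b}\omega^{a+b}(\avg_bG_{l,a}-r_ar_b).
\]
This vanishes if all types are coherent. Otherwise let $a^*$ be the first incoherent type. The terms with $a<a^*$ vanish. The $e_l$ are integers, so the variance at type $a^*$ is at least $2^{-k}\ge1/w$. Also $|G_{l,a}|\le w^2$ and $|r_ar_b|\le w^2$. Thus
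\[
\tilde c-s^2\ge\omega^{2a^*}/w-8w^2\omega^{2a^*+1}\ge\omega^{2k+1}.
\]

\emph{Separability.} The only terms that are not yet sums of functions of single coordinates of $z$ are the $d_l^2$. Define
\[
Q_l=B^2+\sum_{t=1}^{2B}(2t-2B-1)\,(z_{2B(l-1)+t+1}-z_{2B(l-1)+t}).
\]
Exactly $d_l+B$ of these $2B$ increments equal one, and the coefficients increase with $t$. So the integer $Q_l$ is at least $d_l^2$, with equality when the ones come first. Let $c$ be $\tilde c$ with each $d_l^2$ replaced by $Q_l$, plus $\omega$ times the number of violated conditions among
\[
x_0=0,\qquad x_{2^a-1}\in S_1\quad(1\le a\le k),\qquad x_{2^b-2^a}\in S_2\quad(1\le a<b\le k).
\]
Each coordinate of $z$ contributes $O(\omega w^2k^2)$ to $c$ and to $s$, so $(c,s)$ is a weighting. The difference $c-s^2$ is a sum of three parts: $\tilde c-s^2$, the contribution of the $Q_l-d_l^2$, and the violations. Each part is $0$ or at least $\omega^{2k+1}$. This proves (a).

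Suppose that $x_0=0$ and all types are coherent. The signs alternate within each type. So $x_l$ is the sum of those $r_a$ for which the number $\lfloor l/2^{a-1}\rfloor-\lfloor l/2^a\rfloor$ of indices of type $a$ up to $l$ is odd. This gives $x_{2^a-1}=r_a$ and $x_{2^b-2^a}=r_a+r_b$. Hence $c=s^2$ forces $r$ to be feasible. Conversely, a feasible $r$ defines the steps $d_l=\sigma_lr_a$, where $a$ is the type of $l$. The lattice path with $z_1=1$ that realizes these steps with the ones first has $c=s^2$. This proves (b).
\end{proof}

In the next lemma, the segment costs are those of \eqref{eq:gauss}, but the penalties are different.

\begin{lemma}\label{lem:data}
Take any weighting, $\ell=w^8$, $N=(w+1)\ell+w$ and $n\ge4w^9$. There are data $y\in[-5,5]^n$ and distinct segmentations $\tau_z$, indexed by lattice paths, with the following property. For all $P^o,P^1\in[w^3,20w^3]$ there is a constant $J_0$ such that
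\begin{equation}\label{eq:realize}
\mC(\tau_z;\mu^o)=J_0+\frac{c(z)-s(z)^2}{\ell^2N}+N\Big(\mu^o-\frac{s(z)}{\ell N}\Big)^2,
\end{equation}
and every other segmentation has $J\ge J_0+1/\ell$. For a rational weighting, $y$ can be computed to accuracy $2^{-b}$ in time polynomial in $n$, $b$ and the size of the weighting.
\end{lemma}

\begin{proof}
\emph{Step 1: layout.} The sequence contains $2w+2$ \emph{level blocks}, numbered $0,\ldots,2w+1$. Block $i$ has the constant value $a_i=2+(-1)^i\in\{1,3\}$. Gap $i$ lies between blocks $i-1$ and $i$. The gaps $w+1,\ldots,2w+1$ are \emph{zero blocks}, with constant value $0$. All blocks have length $\ell$, except that the last is lengthened to make the total $n$. For $1\le i\le w$, gap $i$ is a \emph{window}
\[
g_{i,1},\ f_{i,1},\ g_{i,2},\ \ldots,\ f_{i,w-1},\ g_{i,w}
\]
of alternating \emph{slots} $g$ and \emph{fillers} $f$. Put $\rho=w^{-4}$. We will have $|g_{i,j}|\le\rho$ and $|f_{i,j}-4|\le3\rho$. Let $y^0$ be the sequence with all slots equal to $0$ and all fillers equal to $4$.

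A segmentation is \emph{canonical} if its normal segments are the zero blocks and one slot in each window. It then has $N$ normal points and penalty $P_0=(2w+2)P^1+(2w+1)P^o=O(w^4)$.

\emph{Step 2: only canonical segmentations compete.} Suppose that $J(\tau)\le P_0+10w^2$. Then $\tau$ has at most $4w+3$ segments, since otherwise $\pen(\tau)\ge P_0+w^3$. For each of the $3w+3$ blocks, choose a segment that meets it in at least $\ell/(4w+3)$ points, and call it the \emph{representative} of the block. The residual sum of squares is $O(w^4)$. So the fitted value of a representative is within $O(w^{-3/2})<1/4$ of the value of its block. Consecutive blocks have values at least one apart. Hence the representatives are distinct and in the order of their blocks.

Suppose that some level block has a normal representative. Then the fitted normal mean is within $1/4$ of $1$ or of $3$. The representatives of the zero blocks, and of the blocks at the other level, are then epidemic. Each zero block is adjacent to a block at that other level, and a further normal segment must separate their representatives. This gives at least $(3w+3)+(w+1)$ segments, a contradiction.

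So $\tau$ has exactly $2w+2$ epidemic segments, one representing each level block, and $2w+1$ normal segments between them. Thus $\pen(\tau)=P_0$. The representatives of the zero blocks are normal, so the normal mean is within $1/4$ of $0$.

Let $\bar u$ equal $a_i$ on the representative of level block $i$, and $0$ on the normal segments. Then $\|u_\tau-\bar u\|_\infty<1/4$ and $\|y-u_\tau\|^2\le10w^2$. So $y_t\ne\bar u_t$ at only $O(w^2)$ points of the blocks, and $\sum_t|y_t-\bar u_t|=O(w^2)$. Each epidemic segment, and the set of normal points, has size at least $\ell/(4w+3)$. Therefore $\|u_\tau-\bar u\|^2=O(w^5/\ell)=o(1)$. Since also $w^2\rho=o(1)$,
\[
J(\tau)=P_0+\|y^0-\bar u\|^2+o(1).
\]

On window $i$, the vector $\bar u$ equals $a_{i-1}$ on a prefix, $0$ on a middle part and $a_i$ on a suffix. Any of the three may be empty. Compare the cost of the window in $\|y^0-\bar u\|^2$ with a cost of $5$ per point. The prefix adds $a_{i-1}^2-5$ if its length is odd, and $0$ otherwise. The suffix likewise adds $a_i^2-5$ or $0$. One of these two numbers is $-4$ and the other is $4$. In the middle part, a slot adds $-5$ and a filler adds $11$.

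The total is thus $-5$ if the middle part is a single slot, and at least $-4$ if it is empty. It is at least $11f-5(f+1)-4\ge-3$ if the middle part contains $f\ge1$ fillers. Hence the integer $\|y^0-\bar u\|^2$ is at least $10w(w-1)$, with equality exactly when $\tau$ is canonical.

Using the values $a_i$ and $0$ as a fit shows that every canonical segmentation has $J\le P_0+10w(w-1)+o(1)$. We conclude that every other segmentation costs at least $1/2$ more than every canonical one.

\emph{Step 3: the cost of a canonical segmentation.} Index the canonical segmentations by $z\in\{1,\ldots,w\}^w$. In window $i$, the segmentation $\tau_z$ selects slot $j_i(z_i)$, where $j_i(z)=z$ for odd $i$ and $j_i(z)=w+1-z$ for even $i$. Set $g_{i,j_i(z)}=s_i(z)/\ell$.

Let $\Phi_i(j)$ be the sum of squares of window $i$ around the fit that is $a_{i-1}$ before slot $j$, $0$ at that slot, and $a_i$ after it. Since $a_{i-1}+a_i=4$, expanding gives
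\[
\Phi_i(j+1)-\Phi_i(j)=2(a_i-a_{i-1})(f_{i,j}-4)+2a_ig_{i,j+1}-2a_{i-1}g_{i,j}.
\]
Given an array $U=(U_i(z))$ with $\|U\|_\infty\le\rho$, we can therefore choose the fillers so that $\Phi_i(j_i(z))-U_i(z)$ does not depend on $z$. The fillers are affine in $U$, with bounded coefficients, and satisfy $|f_{i,j}-4|\le3\rho$.

Let $I_i$ be the epidemic segment containing level block $i$. Put $D_i=\sum_{t\in I_i}(y_t-a_i)$ and $q_i=D_i^2/|I_i|$. Then, for a constant $J_0$ free of $z$ and $\mu^o$,
\begin{equation}\label{eq:canon}
\mC(\tau_z;\mu^o)=J_0+\sum_{i=1}^wU_i(z_i)-\sum_{i=0}^wq_i+N(\mu^o)^2-2\mu^os(z)/\ell.
\end{equation}
Here $q_0$ depends on $z$ only through $z_1$, and $q_w$ only through $z_w$. For $0<i<w$, $q_i$ is a function of $(z_i,z_{i+1})$. In that case $I_i$ consists of the block and $p$ pairs of a slot and a filler. We have $p=2w-z_i-z_{i+1}$ for odd $i$, and $p=z_i+z_{i+1}-2$ for even $i$. Thus $|I_i|=\ell+2p$ and $D_i=\pm2p+O(w\rho)$, so
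\begin{equation}\label{eq:q}
q_i=4p^2/\ell+O(w^{-2}/\ell).
\end{equation}
For all $0\le i\le w$, we have $q_i=O(w^2/\ell)$, and $q_i$ is Lipschitz in $U$ with constant $O(w^2/\ell)$.

\emph{Step 4: cancelling the interactions.} The pairs $(z,z')$ with $z'-z\in\{0,1\}$ form a spanning path of the complete bipartite graph on two copies of $\{1,\ldots,w\}$. So for any function $q(z,z')$ there is a unique function $Sq=\alpha(z)+\alpha'(z')$, with $\alpha(1)=0$, that agrees with $q$ on these pairs. The maps $q\mapsto\alpha$ and $q\mapsto\alpha'$ are linear, with norm at most $2w$ in the maximum norm.

Write $Sq_i=\alpha_i+\alpha_i'$ for $0<i<w$, and put $\alpha_0'=q_0$ and $\alpha_w=q_w$. Consider the map
\[
\Psi(U)_i(z)=c_i(z)/(\ell^2N)+\alpha_i(z)+\alpha'_{i-1}(z).
\]
On the ball $\|U\|_\infty\le\rho$, both its values and its Lipschitz constant are $O(w^3/\ell)=o(\rho)$. It is therefore a contraction of the ball into itself. Let $U$ be its fixed point, and let $y$ be the corresponding data. Iterating $\Psi$ for $O(b)$ steps, rounding toward zero each time, computes $y$ as claimed.

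With this $U$, the cost \eqref{eq:canon} equals the right side of \eqref{eq:realize} plus $\sum_{0<i<w}(Sq_i-q_i)(z_i,z_{i+1})$. The sum vanishes on lattice paths, which proves \eqref{eq:realize}.

Finally, $p^2+(z'-z)(z'-z-1)$ has no term in $zz'$, so it is fixed by $S$. Also $S$ maps $(z'-z)(z'-z-1)$ to zero. By \eqref{eq:q},
\[
(Sq_i-q_i)(z,z')=4(z'-z)(z'-z-1)/\ell+O(w^{-1}/\ell),
\]
which is at least $4/\ell$ when $z'-z\notin\{0,1\}$. Since $|c-s^2|\le2w^2$, we get $J(\tau_z)\ge J_0+1/\ell$ whenever $z$ is not a lattice path. Step 2 gives the same bound for segmentations that are not canonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both parts, $n=\Theta(w^9)$. Choose a power of two $\gamma$ with $P^o/\gamma^2\in[w^3,10w^3]$. The criterion for the data $\gamma y$ is $\gamma^2$ times the criterion for $y$ with penalties $P^o/\gamma^2$ and $P^1/\gamma^2$, and these are in the range of Lemma~\ref{lem:data}. Moreover $\gamma=o(1)$ and $\log(1/\gamma)=O(\log w)$. So it suffices to work with $y$.

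(i) Take $B=2^k$ and $S_1=S_2=\mathbb Z$, with $k$ the largest integer for which $4w^9\le n$. Then $k=\Theta(\log n)$. By Lemmas~\ref{lem:path} and~\ref{lem:data}, the global minimizers of the profile are exactly the numbers $(\ell N)^{-1}\sum_aw^{-4a}r_a$. Since $2B+1\le w$, these are $(2B+1)^k\ge2^{k^2}$ distinct numbers. A segmentation that is optimal at one of them has the strictly convex cost \eqref{eq:realize}, so it is optimal at no other.

(ii) We reduce from the $k$-clique problem on a graph with vertices $1,\ldots,h$. Adding isolated vertices, we may assume that $h$ is large. Put $\phi(v)=v+(2h+1)v^2$. The sum $\phi(u)+\phi(v)$ determines $u+v$ and $u^2+v^2$, and hence the multiset $\{u,v\}$. Take $B=\phi(h)$, let $S_1$ be the range of $\phi$, and let $S_2=\{\phi(u)+\phi(v):uv\text{ is an edge}\}$. The feasible vectors then correspond to the ordered $k$-cliques. Put $n=4w^9=(2^kh)^{O(1)}$.

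If a clique exists, the minimizers of $J$ are the $\tau_z$ with $c(z)=s(z)^2$. Every other segmentation is worse by at least $w^{-8k-4}/(\ell^2N)$. Changing each observation by at most $\delta\le1$ changes every $J(\tau)$ by at most $11n\delta$. So we can round the data to $b=O(k\log w)=O(\log^2n)$ digits, and every minimizer is still such a $\tau_z$. The graph therefore has a $k$-clique if and only if an optimal segmentation of the rounded data is some $\tau_z$ with $c(z)=s(z)^2$. The reduction and this check take polynomial time in $n$. A polynomial algorithm for \eqref{eq:problem} would thus solve $k$-clique in time $(2^kh)^{O(1)}$, giving $\mathrm{FPT}=\mathrm W[1]$.

Now take a 3-coloring instance with $\nu$ vertices, and divide them into $k=\lceil\sqrt\nu\rceil$ groups of size at most $k$. Form a graph whose vertices are the proper colorings of single groups, and join compatible colorings of different groups. It has $h\le k3^k$ vertices, and it has a $k$-clique exactly when the instance is 3-colorable. Here $\log n=O(\sqrt\nu)$ and $b=O(\nu)$. Either of the first two running times in (ii) would be $2^{o(\nu)}$, contradicting ETH.
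\end{proof}

\section{Proofs for Section 4.2}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Assume $\Lambda<\infty$, and write $\lambda=\log n$. Consider a split of an interval $[a,b]$ of length $h$, with minimizer $\tau$. Since $J_{a,b}(\tau)=J(\tau)-N_\tau(x_\tau-a)(b-x_\tau)$, inequality \eqref{eq:lb} gives
\begin{equation}\label{eq:slack}
J(\tau)-J(\hat\tau)\le N_\tau h^2/4 .
\end{equation}
By \eqref{eq:growth}, the sum of $(x_\tau-\hat u_t)^2$ over the normal points $t$ of $\tau$ is at most $\Lambda^2N_\tau h^2/4$. So $x_\tau$ is within $\Lambda h/2$ of one of the at most $\hat m+1$ values of $\hat u$.

Lengths at least halve at each split. Hence the split intervals with lengths in a class $(h_0/2,h_0]$ have disjoint interiors. Each of them lies within distance $(\Lambda/2+1)h_0$ of a value of $\hat u$. There are thus at most $(\hat m+1)(2\Lambda+4)$ splits in each class.

It remains to bound $h$ from below. At most two segmentations have the same change-points as $\hat\tau$, and each causes at most one split. For every other $\tau$, we claim that
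\[
J(\tau)-J(\hat\tau)\ge\lambda/(4n\Lambda^2).
\]
We may assume that $J(\tau)\le J(\hat\tau)+\lambda/2$. Let $\tau'$ be $\tau$ or $\hat\tau$, and suppose that it has a change-point. Relabeling an epidemic segment $I$ of $\tau'$ as normal, and merging it with its neighbors, saves a penalty of at least $\lambda$. It adds at most $|I|(\bar y_I-x_{\tau'})^2$ to the residual sum of squares. This quantity must therefore be at least $\lambda/2$. So $u_{\tau'}$ jumps by at least $\sqrt{\lambda/(2n)}$ at every change-point of $\tau'$.

At some position one of $u_\tau$ and $\hat u$ has such a jump and the other has none. Hence $\|u_\tau-\hat u\|^2\ge\lambda/(4n)$, and \eqref{eq:growth} proves the claim. By \eqref{eq:slack}, $h\ge\sqrt\lambda/(n\Lambda)$. These splits thus fall into at most $1+\log_2^+(nR\Lambda/\sqrt\lambda)$ of the classes with $h_0=R,R/2,R/4,\ldots$. Each split creates at most three passes, and the bound follows.
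\end{proof}

From now on, $C$ denotes absolute constants, $\|\cdot\|_{L^p}$ is the $L^p$ norm of a random variable, and $\eta=1/20$. A \emph{pair} $(\tau,v)$ consists of a segmentation $\tau$ and a vector $v\in V_\tau-\mu$.

\begin{lemma}\label{lem:noise}
Let $X=\max_{(\tau,v)}\{2(1+\eta)\langle\varepsilon,v\rangle-(1-\eta)\|v\|^2-\pen(\tau)\}$. Then $\|X_+\|_{L^6}\le C(m+1)\log n$.
\end{lemma}

\begin{proof}
For a segment $I$, write $\varepsilon_I=\sum_{t\in I}\varepsilon_t$. Let $M_I$ be the maximum of $\sum_{I'}\varepsilon_{I'}^2/|I'|$ over the partitions of $I$ into one or two segments $I'$. We first show that
\begin{equation}\label{eq:M}
\E\exp(0.47M_I)\le C\log n .
\end{equation}
We have $M_I=\varepsilon_I^2/|I|+\max_{0<t<|I|}Z_t^2$, where $(Z_t)$ is the standardized bridge of the partial sums and is independent of $\varepsilon_I$. (The maximum is zero if $|I|=1$.) Comparing covariances shows that $(Z_t)$ has the law of $\mathcal B(r_t)/\sqrt{r_t}$. Here $\mathcal B$ is a Brownian motion and $r_t=t/(|I|-t)\in[1/n,n]$. Cover $[1/n,n]$ by $O(\log n)$ intervals $[r,1.05r]$. On each, the reflection principle bounds the probability that $\sup\mathcal B(r')^2/r'$ exceeds $x$ by $2e^{-x/2.1}$. Since $0.47<1/2.1$, this gives \eqref{eq:M}.

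Let $\tau$ have $q$ segments, so that $\pen(\tau)\ge\frac32(q-1)\log n$. The vector $v$ is constant on each of at most $q+m$ segments. Group these, two at a time, into $j\le(q+m+1)/2$ consecutive blocks. A segment $I'$ on which $v$ is constant contributes at most $\xi\varepsilon_{I'}^2/|I'|$ to the expression defining $X$, where $\xi=(1+\eta)^2/(1-\eta)<1.17$. Hence
\[
X\le\tfrac32(m+2)\log n+X',\qquad X'=\max\sum_I(\xi M_I-3\log n),
\]
where the maximum is over all partitions of $\{1,\ldots,n\}$ into segments $I$. At most $n^{j-1}$ partitions have $j$ parts, the $M_I$ of disjoint segments are independent, and $0.4\,\xi<0.47$. By \eqref{eq:M},
\[
\E e^{0.4X'}\le\sum_{j=1}^nn^{j-1}\,(Cn^{-1.2}\log n)^j ,
\]
which is bounded uniformly in $n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
For $0\le t\le\eta$ and $e\in\R^n$, let the pair $(\tau_t(e),v_t(e))$ minimize
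\[
G_t(e;\tau,v)=(1-t)\|v\|^2-2\langle e,v\rangle+\pen(\tau).
\]
Ties between segmentations are broken in a fixed order. For $t=0$, this is the criterion for the data $\mu+e$, up to an additive constant. So we may take $\hat\tau=\tau_0(\varepsilon)$.

\emph{Step 1: a change of variables.} Fix $t>0$, and define $\Gamma(e)=e+tv_t(e)$. For every pair,
\[
G_0(\Gamma(e);\tau,v)=G_t(e;\tau,v)+t\|v-v_t(e)\|^2-t\|v_t(e)\|^2 .
\]
This identity has two consequences. First, for the data $\mu+\Gamma(e)$, every optimal fit equals $\mu+v_t(e)$, and \eqref{eq:growth} holds with $t$ in place of $\Lambda^{-2}$. Second, $\Gamma(e)$ determines $v_t(e)$, and hence $e$. So $\Gamma$ is injective.

On the Borel set where $\tau_t(e)=\tau$, we have $v_t(e)=\Pi_\tau(\mu+e/(1-t))-\mu$. There $\Gamma$ is affine, with linear part $I_n+\frac t{1-t}\Pi_\tau$, whose determinant is at least one. Let $\varphi$ be the standard Gaussian density on $\R^n$, and write $v_t=v_t(\varepsilon)$. Then
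\[
\Prob(\Lambda^2\le1/t)\ge\int_{\Gamma(\R^n)}\varphi\ge\int\varphi(\Gamma(e))\,de=\E\exp\big(-t\langle\varepsilon,v_t\rangle-t^2\|v_t\|^2/2\big).
\]
Since $e^{-x}\ge1-x$,
\begin{equation}\label{eq:abp}
\Prob(\Lambda^2>1/t)\le t\,\E\langle\varepsilon,v_t\rangle+\tfrac12t^2\,\E\|v_t\|^2 .
\end{equation}

\emph{Step 2: moments.} Let the pair $(\tau^*,v^*)$ attain $\kappa=\|v^*\|^2+\pen(\tau^*)$, and put $Y=\kappa-2\langle\varepsilon,v^*\rangle$. Then $\|Y\|_{L^6}\le CW$. For $0\le t\le\eta$, write $E_t=(1-\eta)\|v_t\|^2+\pen(\tau_t(\varepsilon))$. Comparison with $(\tau^*,v^*)$ and the definition of $X$ give, respectively,
\[
E_t\le2\langle\varepsilon,v_t\rangle+Y,\qquad 2(1+\eta)\langle\varepsilon,v_t\rangle\le X+E_t .
\]
Hence $2\eta\langle\varepsilon,v_t\rangle\le X+Y$ and $E_t\le(X+Y)/\eta+Y$. By Lemma~\ref{lem:noise}, $\E\langle\varepsilon,v_t\rangle\le CW$ and $\|E_t\|_{L^6}\le CW$.

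Now \eqref{eq:abp} gives $\Prob(\Lambda>x)\le CW/x^2$ for $x^2\ge1/\eta$. For smaller $x$ the bound is trivial after enlarging $C$. In particular, $\|\Lambda\|_{L^{3/2}}\le C\sqrt W$. Also $(\hat m+1)\log n\le\pen(\hat\tau)\le E_0$, so $\|\hat m+1\|_{L^6}\le CW/\log n$.

\emph{Step 3: conclusion.} A single normal segment shows that $\kappa\le nR_\mu^2+\log n$. Moreover $R\le R_\mu+2\max_t|\varepsilon_t|$. Together with the tail bound on $\Lambda$, this shows that the factor in braces in Proposition~\ref{prop:count} has $L^6$ norm at most $C\log(n+R_\mu)$. H\"older's inequality with exponents $6$, $3/2$ and $6$ now gives the bound on $\E K$. Under the epidemic model, $\mu\in V_\tau$ for the true segmentation $\tau$. So $\kappa\le2(m+1)\log n$, which gives the last bound.
\end{proof}

\end{document}
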